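# Finite-Size Security for Discrete-Modulated Continuous-Variable Quantum Key Distribution without a Dimension-Reduction Penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best security proofs for discrete-modulated continuous-variable quantum key distribution project Bob's optical mode onto a finite-dimensional space and pay a correction for the weight left outside. We show that this correction can be removed. For heterodyne detectors of finite range, ideal or with trusted noise, we construct an explicit finite-dimensional measurement that simulates the detector exactly. This gives a composable finite-size key length against coherent attacks with no cutoff assumption, energy test or continuity correction. At every cutoff, the model is optimal among reductions that use only the truncated measurement operators and the usual weight inequality. Its key rate converges to the exact infinite-dimensional Rényi bound at least exponentially in the cutoff. For a fixed protocol and tradeoff function, a cutoff logarithmic in the block size $N$ leaves a finite-size term $O(N^{-1/2})$, whereas subtracting a continuity correction costs $\Omega(N^{-1/2}\log N)$. The construction also covers homodyne detection.

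## I. Introduction

Quantum key distribution (QKD) lets two distant parties agree on a key whose secrecy rests on physical laws. Discrete-modulated (DM) continuous-variable (CV) protocols do this with finitely many coherent states and a standard coherent receiver. Their best key rates come from convex optimisation. A computer optimises over finite matrices, while Bob measures an infinite-dimensional mode, so every such proof must connect the two.

Early numerical analyses assumed a photon-number cutoff [4, 5]. The dimension reduction method [6] replaces this assumption by a correction of order $\sqrt w\log(1/w)$, where $w$ is the weight above the cutoff. Finite-size security against collective attacks followed in Ref. [7] and, with tight asymptotic rates, in the work of Kanitschar et al. [1], who certify $w$ by an energy test. Coherent attacks were treated under a cutoff assumption in Refs. [8, 9], and sequential attacks without it in Ref. [10].

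The strongest results to date are those of Kamin et al. [2] and Navarro et al. [3]. Both use marginal-constrained entropy accumulation [11] to reduce coherent attacks to a single-round Rényi optimisation, and Ref. [2] extends that theorem to infinite dimensions. Both then evaluate the optimisation by a dimension reduction with a correction term.

In this work, we replace Bob's detector by a finite-dimensional one that gives Eve slightly more power, so that his state never has to be approximated. We prove the following.

1. **Exactness.** Every security statement for the finite-dimensional detector holds unchanged for the real one (Theorem 2). This yields a key length against coherent attacks with no correction term (Theorem 3).
2. **Tightness.** No valid evaluation of the infinite-dimensional Rényi bound exceeds ours by more than an explicit amount. This amount is independent of the observed data and decays at least exponentially in the cutoff (Theorem 4, Proposition 5).
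3. **Optimality.** At a given cutoff, no reduction based on the same information about the detector does better (Theorem 7).
4. **Separation.** Removing the continuity correction improves the order of the finite-size term (Corollary 8, Proposition 9).

An exact replacement of this kind is called a squashing model [12]. The flag-state squasher [13] provides one for measurements that are block-diagonal in photon number, which heterodyne measurements are not. We borrow the flags from Ref. [13], and from Ref. [14] the idea that a flag should trigger a witness outcome with fixed probability. Lupo and Ouyang [7] used the finite detection range to estimate $w$. The new step is an operator inequality on the dilation space of the measurement, which keeps the coherences across the cutoff.

Section II describes the protocol and Section III collects known tools. Section IV contains the security proof, and Section V gives the matrices needed to evaluate it. Section VI compares the result with earlier methods, and Section VII concludes.

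## II. Protocol description

Fix a finite constellation of coherent states $|\psi_x\rangle$ with probabilities $p_x$, a detection range $R>0$, and finite alphabets $Y$, $Z$ and $C$.

1. ***State preparation.*** Alice draws $x$ and sends $|\psi_x\rangle$.
2. ***Measurement.*** Bob obtains a heterodyne result $\beta\in\mathbb C$. If $|\beta|\le R$, he assigns a label $y\in Y$ by a fixed, possibly random, rule. Otherwise he records the overflow label $y=\top$.

After $N$ such rounds, they continue over an authenticated channel.

3. ***Announcements and key map.*** Each round produces a public transcript $c\in C$ and a raw key symbol $z\in Z$ for Bob, according to a fixed distribution $p(z,c|x,y)$. This includes the choice of test rounds and any postselection. The string $\mathbf c=(c_1,\dots,c_N)$ determines two integers $\mathrm{leak}(\mathbf c)$ and $\ell(\mathbf c)$.
4. ***Error correction.*** Bob sends $\mathrm{leak}(\mathbf c)$ bits, followed by a two-universal hash of his raw key of length $\lceil\log(1/\epsilon_{\rm EV})\rceil$. They abort if Alice's guess has a different hash.
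5. ***Privacy amplification.*** They hash to $\ell(\mathbf c)$ bits with a function drawn from a pairwise independent family with uniform outputs.

A fixed-length protocol is the case in which $\ell$ is constant on an acceptance set and zero elsewhere. The measurement of Ref. [3] has exactly the form of step 2, and the key map of Ref. [1] also discards results outside a disc. Protocols that use unbounded regions are treated in Section VI C.

## III. Background

### A. Notation

Logarithms are to base 2, and $h$ is the binary entropy. We write $\mathcal H^n$ for the span of the Fock states $|0\rangle,\dots,|n\rangle$ and $\Pi_n$ for its projector. For any projector, $\Pi^\perp=1-\Pi$.

A *detector* is a positive operator-valued measure (POVM) $M=(M_y)_{y\in Y\cup\{\top\}}$. We write $M\preceq F$ if some channel $\Lambda$ satisfies $\Lambda^\dagger(F_y)=M_y$ for all labels. Measuring $M$ is then the same as applying $\Lambda$ and measuring $F$, also in the presence of a reference system.

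### B. Composable security

By source replacement, a coherent attack is described by a state $\rho_{A^NB^NE}$ with marginal $\sigma_A^{\otimes N}$, where

$$\sigma_A=\sum_{x,x'}\sqrt{p_xp_{x'}}\,\langle\psi_{x'}|\psi_x\rangle\,|x\rangle\langle x'|.$$

Alice obtains $x$ by measuring $A$. The ideal output is the real output with the keys replaced by perfect keys of the same length.

Let $\epsilon(M)$ be the supremum, over all attacks, of the trace distance between the real and ideal outputs when Bob uses $M$. The protocol is $\epsilon$-secure if $\epsilon(M)\le\epsilon$. This distance is at most the sum of the correctness and secrecy errors [17].

### C. Rényi entropies and entropy accumulation

Fix $s\in(0,\frac12]$ and put $\alpha=1/(1-s)$. For a family $\tau=(\tau_z)_{z\in Z}$ of positive operators on a finite-dimensional system $E$, let $\operatorname{Tr}\tau=\sum_z\operatorname{Tr}\tau_z$ and

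$$\|\tau\|=\inf_\sigma\Big(\sum_z\operatorname{Tr}\big[(\sigma^{-s/2}\tau_z\sigma^{-s/2})^\alpha\big]\Big)^{1/\alpha},$$

where $\sigma$ ranges over invertible states. For normalised $\tau$, this equals $2^{-sH^\uparrow_\alpha(Z|E)}$, with $H^\uparrow_\alpha$ the sandwiched conditional Rényi entropy.

One round of the protocol maps $\rho_{ABE}$ to a state $\tau$ on $ZCE$, which consists of one such family $\tau_c$ for each $c$. For a *tradeoff function* $f:C\to\mathbb R$, the $f$-weighted entropy [11] is

$$H^f_s(\tau)=-\frac1s\log Q(\tau),\qquad Q(\tau)=\sum_c2^{sf(c)}\|\tau_c\|.$$

We also write $H_s^f(\rho)$ for its value on the output of $\rho$. The quantity that determines the key length is

$$\kappa_s(M)=\inf\{H^f_s(\rho):\ \rho_A=\sigma_A,\ \dim E<\infty\}. \tag{1}$$

Admitting infinite-dimensional $E$ in (1) cannot increase the infimum, so bounds derived in that setting are also lower bounds on $\kappa_s(M)$. No restriction on $E$ is made in $\epsilon(M)$.

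Since Eve can apply $\Lambda$ herself,

$$M\preceq F\quad\Longrightarrow\quad\epsilon(M)\le\epsilon(F)\ \text{ and }\ \kappa_s(M)\ge\kappa_s(F). \tag{2}$$

We use three known facts, all in finite dimensions.

**(F1) Basic properties [18].** We have $|Z|^{-s}\operatorname{Tr}\tau\le\|\tau\|\le\operatorname{Tr}\tau$. The quantity $\|\tau\|$ is additive over the values of a classical register held by Eve and does not increase under channels on $E$. In particular, it is subadditive.

**(F2) Privacy amplification [19].** After hashing $Z$ to $\ell$ bits as in step 5, the trace distance from a uniform key independent of $E$ and the hash function is at most $2^{s(\ell-2)}\|\tau\|$. By homogeneity, this also holds for subnormalised $\tau$.

**(F3) Entropy accumulation [11, Sec. 4].** If $\rho_{A^N}=\sigma_A^{\otimes N}$ and Bob uses a finite-dimensional detector $F$, the $N$-round output satisfies

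$$\sum_{\mathbf c}2^{s\sum_if(c_i)}\|\tau_{\mathbf c}\|\le2^{-sN\kappa_s(F)}.$$

### D. Dimension reduction method

The method of Ref. [6] evaluates the entropy on a projected state and subtracts a continuity bound. In Ref. [1], the subtracted term is

$$\Delta(w)=\sqrt w\log|Z|+g(\sqrt w),\qquad g(d)=\log(1+d)+d\log(1+1/d). \tag{3}$$

The weight $w$ has to be inferred from data. A finite sample cannot certify $w=0$, however large the cutoff.

## IV. Security proof approach

### A. High-level outline of the security proof

We write Bob's measurement as a contraction $V$ followed by a projective measurement. Increasing the operator $VV^\dagger$ can only help Eve. For a detector of finite range, this operator is nearly constant outside a finite-dimensional subspace, and we round it up to a constant there. The resulting detector consists of a finite-dimensional block and a part that is effectively classical, so finite-dimensional tools apply to it. Rounding down gives a second detector, which shows how little was lost.

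### B. The Gram operator of a detector

Let $\mathcal K=\bigoplus_{y\in Y}\mathcal K_y$, with infinite-dimensional summands and projectors $P_y$. We present a detector on $\mathcal H$ by a contraction $V:\mathcal H\to\mathcal K$ such that

$$M_y=V^\dagger P_yV\quad(y\in Y),\qquad M_\top=1-V^\dagger V.$$

One choice is $V\psi=\bigoplus_yM_y^{1/2}\psi$. We call $G=VV^\dagger$ the *Gram operator*.

We extend every input space by a unit vector $|\top\rangle$ with $V|\top\rangle=0$. For the physical detectors below, this changes neither $\epsilon(M)$ nor $\kappa_s(M)$. Indeed, Eve can replace $|\top\rangle$ by a bright state that overflows with probability arbitrarily close to one. The outputs then change arbitrarily little in trace distance, and $H_s^f$ is uniformly continuous by Lemma 12 in Appendix B.

**Lemma 1 (Order criterion).** *If $M$ and $M'$ are presented on the same $\mathcal K$ by $V$ and $V'$, and $VV^\dagger\le V'V'^\dagger$, then $M\preceq M'$.*

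*Proof.* By Douglas' factorisation lemma [15], the hypothesis implies $V=V'X$ for a contraction $X$. The map

$$\Lambda(\rho)=X\rho X^\dagger+\operatorname{Tr}[(1-X^\dagger X)\rho]\,|\top\rangle\langle\top|$$

is a channel. For $y\in Y$, we have $\Lambda^\dagger(M'_y)=X^\dagger V'^\dagger P_yV'X=M_y$. The identity for $\top$ follows because $\Lambda^\dagger$ is unital. ∎

### C. Exact squashing

A *truncation* of $M$ consists of a finite-rank projector $\Pi$ on $\mathcal K$ that commutes with $G$, and numbers $0\le a\le b\le1$ with

$$a\Pi^\perp\le G\Pi^\perp\le b\Pi^\perp.$$

Its *defect* is

$$\delta=1-\Big(\sqrt{ab}+\sqrt{(1-a)(1-b)}\Big)^2.$$

If $a=0$, then $\delta=b$. The defect is a property of the detector and does not depend on the state received.

**Theorem 2 (Exact squashing).** *Suppose $M$ has a truncation of rank $r$ and defect $\delta$. There are detectors $F^-$ and $F^+$ on a common space of dimension $|Y|(r+1)+1$ such that*

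$$F^-\preceq M\preceq F^+.$$

*For every $N$ and every input state with an arbitrary reference system, the outputs of $(F^-)^{\otimes N}$ and $(F^+)^{\otimes N}$ are within trace distance $\sqrt{N\delta}$.*

The proof is given in Appendix A. The relation $M\preceq F^+$ holds exactly even when $\delta$ is not small.

### D. Finite-size security proof

**Theorem 3 (Security statement against coherent attacks).** *Fix any truncation of Bob's detector, a tradeoff function $f$, a parameter $s\in(0,\frac12]$ and a number $\kappa\le\kappa_s(F^+)$. The protocol is $(\epsilon_{\rm EV}+\epsilon_{\rm PA})$-secure against coherent attacks if, for every $\mathbf c$, either $\ell(\mathbf c)=0$ or*

$$\ell(\mathbf c)\le\sum_{i=1}^Nf(c_i)+N\kappa-\mathrm{leak}(\mathbf c)-\Big\lceil\log\frac1{\epsilon_{\rm EV}}\Big\rceil-\frac1s\log\frac1{\epsilon_{\rm PA}}+2. \tag{4}$$

*Proof.* By Theorem 2 and (2), it suffices to bound $\epsilon(F^+)$. For this detector, $A^NB^N$ is finite-dimensional. Every extension of its state arises from a finite-dimensional purification by a channel on $E$, and such a channel cannot increase the trace distance. We may therefore take $E$ finite-dimensional. The remaining argument is the standard one [11, 16].

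The verification hash makes the protocol $\epsilon_{\rm EV}$-correct. For secrecy, fix the verification hash function, which is chosen independently of the data, and fix $\mathbf c$ with $\ell(\mathbf c)>0$. Bob's message $j$ in step 4 has $m=\mathrm{leak}(\mathbf c)+\lceil\log(1/\epsilon_{\rm EV})\rceil$ bits.

Let $\tau^j_{\mathbf c}$ be the part of $\tau_{\mathbf c}$ in which Bob sends $j$ and verification succeeds. Since $\sum_j\tau^j_{\mathbf c}\le\tau_{\mathbf c}$, Lemma 11 in Appendix B with uniform weights gives

$$\sum_j\|\tau^j_{\mathbf c}\|\le2^{sm}\|\tau_{\mathbf c}\|.$$

By (F2) and (4), the contribution of $\mathbf c$ to the secrecy error is at most

$$2^{s(\ell(\mathbf c)+m-2)}\|\tau_{\mathbf c}\|\le\epsilon_{\rm PA}\,2^{sN\kappa}\,2^{s\sum_if(c_i)}\|\tau_{\mathbf c}\|.$$

Runs that produce no key contribute nothing. Summing over $\mathbf c$ and applying (F3) bounds the secrecy error by $\epsilon_{\rm PA}$. ∎

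The first step of this proof does not depend on the technique used afterwards. Other finite-dimensional methods, such as the postselection technique [14], can be applied to $F^+$ in the same way.

### E. Tightness

Define

$$L=\max f-\min f+\log|Z|,\qquad L_s=\frac{2^{sL}-1}{s\ln2},\qquad\omega(d)=g(d)+L_sd.$$

The constant $L_s$ decreases to $L$ as $s\to0$. Hence $\omega$ does not deteriorate at large block sizes, where $s$ is small.

**Theorem 4 (Tightness).** *For every protocol, tradeoff function and $s\in(0,\frac12]$,*

$$\kappa_s(F^-)-\omega(\sqrt\delta)\le\kappa_s(F^+)\le\kappa_s(M)\le\kappa_s(F^-), \tag{5}$$

$$\epsilon(M)\le\epsilon(F^+)\le\epsilon(M)+2\sqrt{N\delta}. \tag{6}$$

*Proof.* The last two inequalities in (5) and the first in (6) follow from (2). On every input, the single-round outputs for $F^\pm$ are $\sqrt\delta$-close. Lemma 12 then gives the first inequality in (5).

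The real $N$-round outputs for $F^\pm$ are $\sqrt{N\delta}$-close. So are the ideal outputs, which arise from the real ones by a fixed channel. Thus $\epsilon(F^+)\le\epsilon(F^-)+2\sqrt{N\delta}$, and $\epsilon(F^-)\le\epsilon(M)$ by (2). ∎

By (5), no valid lower bound on $\kappa_s(M)$ exceeds $\kappa_s(F^+)$ by more than $\omega(\sqrt\delta)$. Equation (6) makes a corresponding statement about the true security parameter, independently of any proof technique.

## V. Numerical security proof method

### A. Ideal and trusted, nonideal heterodyne detectors

In the trusted model of Ref. [20], a detector with efficiency $\eta_d>0$ and electronic noise $\nu_{\rm el}$ returns $\beta=\sqrt{\eta_d}\,\zeta+\xi$. Here $\zeta$ is an ideal heterodyne result, and $\xi$ is independent circular Gaussian noise with $\mathbb E|\xi|^2=v=1-\eta_d+\nu_{\rm el}$.

The operator $T=V^\dagger V=1-M_\top$ is invariant under phase rotations. Hence $T=\sum_kt_k|k\rangle\langle k|$, where $t_k>0$ is the probability that $|k\rangle$ gives $|\beta|\le R$.

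**Proposition 5 (Heterodyne truncation).** *For every cutoff $n$, the projector $\Pi$ onto $V\mathcal H^n$ defines a truncation of rank $n+1$ with $a=0$ and $b=\delta=\sup_{k>n}t_k$. Moreover,*

$$\delta\le e^{R^2}\Big(1-\frac{\eta_d}{2+\nu_{\rm el}}\Big)^{n+1}.$$

*For an ideal detector,*

$$\delta=e^{-R^2}\sum_{j\ge n+2}\frac{R^{2j}}{j!}\le\frac{R^{2n+4}}{(n+2)!}.$$

*Proof.* Write $G=V\Pi_nV^\dagger+V\Pi_n^\perp V^\dagger$. The two terms have orthogonal ranges because $\Pi_nT\Pi_n^\perp=0$. The first has support projector $\Pi$, and the second has norm $\|T\Pi_n^\perp\|_\infty=\sup_{k>n}t_k$. This proves the first claim.

On input $|k\rangle$, the variable $|\zeta|^2$ has density $u^ke^{-u}/k!$. For an ideal detector, $t_k$ is the integral of this density over $[0,R^2]$. It equals $e^{-R^2}\sum_{j>k}R^{2j}/j!$ and is at most $R^{2k+2}/(k+1)!$.

In general, a Gaussian integral gives

$$\mathbb E\big[e^{-|\beta|^2}\,\big|\,\zeta\big]=\frac1{1+v}\,e^{-\eta_d|\zeta|^2/(1+v)}.$$

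Averaging over $\zeta$ and applying Markov's inequality yields

$$t_k\le e^{R^2}\frac{(1+v)^k}{(1+v+\eta_d)^{k+1}}.$$

The claim follows from $1+v+\eta_d=2+\nu_{\rm el}$. ∎

### B. Finite-size optimisation problem

For heterodyne detection, the model has a closed form, derived in Appendix A. Let $A_y=\Pi_nM_y\Pi_n$ be the usual truncated POVM elements. Let $W=\bigoplus_{y\in Y}\mathcal H^n$, with block projectors $P_y$, and define $\Phi:\mathcal H^n\to W$ by $\Phi\psi=\bigoplus_yA_y^{1/2}\psi$. Then $T_n=\Phi^\dagger\Phi=\operatorname{diag}(t_0,\dots,t_n)$. Put

$$S=\Phi T_n^{-1/2}\Phi^\dagger+\sqrt\delta\,\big(1-\Phi T_n^{-1}\Phi^\dagger\big).$$

On $W\oplus\mathbb C^Y\oplus\mathbb C|\top\rangle$, with flag basis $|e_y\rangle$ of $\mathbb C^Y$, the detector is

$$F^+_y=SP_yS\ \oplus\ \delta|e_y\rangle\langle e_y|\ \oplus\ 0,\qquad F^+_\top=1-\sum_{y\in Y}F^+_y. \tag{7}$$

The value needed in Theorem 3 is given by

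$$2^{-s\kappa_s(F^+)}=\max\{Q(\tau):\ \rho_{AB}\ge0,\ \operatorname{Tr}_B\rho_{AB}=\sigma_A\}, \tag{8}$$

where $\tau$ is the output on a purification of $\rho_{AB}$. The objective is concave by (F1), because a flagged mixture of purifications is an extension of the mixture. Problem (8) is thus a convex program of the kind treated in Refs. [9, 16]. It has no weight variable, and its marginal constraint is not relaxed.

There is also a smaller program. By Lemma 1 and Appendix A, $F^-$ is equivalent to the plain cutoff detector $(A_y)$ on $\mathcal H^n\oplus\mathbb C|\top\rangle$. By (5), the choice $\kappa=\kappa_s(F^-)-\omega(\sqrt\delta)$ is therefore valid in Theorem 3. This needs dimension $n+2$ on Bob's side, at the price of a data-independent correction that is exponentially small in $n$.

### C. Homodyne detection

Suppose Bob measures $\hat q$ or $\hat p$ ideally, with equal probability, and sorts results in $[-R,R]$ into finitely many intervals. The label $y$ records the basis and the interval. All other results receive the single label $\top$, and their basis is not used or announced.

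**Proposition 6 (Homodyne truncation).** *For every $n$, this detector has a truncation of rank $2(n+1)$ with*

$$\sqrt\delta\le\sqrt{\frac2\pi}\,\frac{R^{2n+3}}{(n+1)!}.$$

*Proof.* Take $\mathcal K=L^2[-R,R]\oplus L^2[-R,R]$, split according to the intervals. Let $V\psi$ be $2^{-1/2}$ times the pair of restrictions of $\psi$ and its Fourier transform. Then

$$G=\frac12\begin{pmatrix}1&\mathcal F_R^\dagger\\ \mathcal F_R&1\end{pmatrix},$$

where $\mathcal F_R$ is the finite Fourier transform [21], with kernel $e^{-ipq}/\sqrt{2\pi}$ on $[-R,R]^2$.

Let $\lambda_0\ge\lambda_1\ge\cdots$ be its singular values. The eigenvalues of $G$ are $(1\pm\lambda_k)/2$. Keeping those with $k\le n$ gives a truncation with $a=(1-\lambda_{n+1})/2$ and $b=(1+\lambda_{n+1})/2$, so that $\delta=\lambda_{n+1}^2$.

The Taylor polynomial of degree $n$ of $e^{-ipq}$ defines a kernel of rank at most $n+1$ and has error at most $R^{2n+2}/(n+1)!$. The singular value $\lambda_{n+1}$ is at most the Hilbert–Schmidt norm of the remainder, which gives the bound. ∎

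Theorems 3 and 4 therefore apply to this detector as well.

## VI. Results

This section concerns heterodyne detection. All results are analytical.

### A. Optimality at a fixed cutoff

Let $\mathcal C$ be the class of all detectors $M'$ whose input space contains $\mathcal H^n$ and which satisfy

$$\Pi_nM'_y\Pi_n=A_y\ \ (y\in Y),\qquad[M'_\top,\Pi_n]=0,\qquad M'_\top\ge(1-\delta)\Pi_n^\perp. \tag{9}$$

The real detector belongs to $\mathcal C$. The last condition is the type of operator inequality used to bound the weight in Refs. [1, 7], following Renner and Cirac [22].

**Theorem 7 (Optimal dimension reduction).** *The detector $F^+$ belongs to $\mathcal C$, and $M'\preceq F^+$ for all $M'\in\mathcal C$. Consequently, for every protocol,*

$$\kappa_s(F^+)=\min_{M'\in\mathcal C}\kappa_s(M'),\qquad\epsilon(F^+)=\max_{M'\in\mathcal C}\epsilon(M').$$

*Proof.* Let $M'\in\mathcal C$. The first paragraph of the proof of Proposition 5 uses only (9), so $M'$ has a truncation with $a=0$ and $b=\delta$. The resulting detector (7) depends only on $(A_y)$ and $\delta$. It is therefore $F^+$, and $M'\preceq F^+$.

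For membership, embed $\mathcal H^n$ in $W$ by the isometry $U=\Phi T_n^{-1/2}$. Since $SU=\Phi$, we have $U^\dagger F_y^+U=\Phi^\dagger P_y\Phi=A_y$. The operator $F^+_\top$ equals $1-S^2$ on $W$, $1-\delta$ on the flags and $1$ on $|\top\rangle$. It commutes with $UU^\dagger$ and is at least $1-\delta$ on the complement. The two equalities now follow from (2). ∎

Any argument that uses only (9) is valid for every member of $\mathcal C$, including $F^+$. It cannot certify more than the exact analysis of $F^+$, whatever continuity bounds or weight estimates it employs.

### B. The finite-size term

Fix the single-round protocol, the function $f$ and $\epsilon_{\rm PA}\in(0,1)$. Let

$$\kappa_0(M)=\inf\,[H(Z|CE)-\mathbb Ef(C)],$$

with the infimum over the states in (1). The expression $\mathbb Ef+\kappa_0(M)$ is the Lagrange dual bound, with multiplier $f$, for the asymptotic infinite-dimensional key-rate problem. Relative to it, formula (4) loses

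$$D=\kappa_0(M)-\kappa+\frac1{Ns}\log\frac1{\epsilon_{\rm PA}}$$

bits per round, apart from error correction and terms of order $1/N$.

**Corollary 8 (Finite-size term without a correction).** *Let $\Xi=2\log^2(1+2|Z|)+L^2\ln2/8$ and $N>2\log(1/\epsilon_{\rm PA})$. For $s=\sqrt{\log(1/\epsilon_{\rm PA})/(N\Xi)}$ and $\kappa=\kappa_s(F^+)$,*

$$D\le2\sqrt{\frac{\Xi\log(1/\epsilon_{\rm PA})}N}+\omega(\sqrt\delta).$$

*The last term is at most $1/N$ for a cutoff $n=O(\log N)$. For an ideal detector, $n=O(\log N/\log\log N)$ suffices.*

*Proof.* By Lemma B.9 of Ref. [23], $H^\uparrow_\alpha\ge H-(\alpha-1)\log^2(1+2|Z|)$ whenever $0<\alpha-1<1/\log(1+2|Z|)$. This condition follows from $\alpha-1\le2s$ and the assumption on $N$.

The random variable $f(c)-H^\uparrow_\alpha(Z|E)_{|c}$ ranges over an interval of length at most $L$. Hoeffding's lemma therefore gives

$$H^f_s\ge\mathbb E\big[H^\uparrow_\alpha(Z|E)_{|c}-f(c)\big]-\frac{sL^2\ln2}8.$$

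Hence $\kappa_s(M)\ge\kappa_0(M)-s\Xi$. Now apply (5) and insert $s$. The cutoff estimates follow from Proposition 5. ∎

We compare this with bounds that subtract a continuity correction. Let $w(\rho)=\operatorname{Tr}[\Pi_n^\perp\rho]$, and let

$$\bar\rho=\Pi_n\rho\Pi_n+\operatorname{Tr}_B[\Pi_n^\perp\rho]\otimes|\top\rangle\langle\top|$$

be the projected state, with the lost weight counted as overflow. Define

$$\kappa^\Delta_s=\inf_\rho\big[H^f_s(\bar\rho)-\Delta(w(\rho))\big]. \tag{10}$$

The weight is determined inside the optimisation, so no separate energy test is charged.

**Proposition 9 (Cost of a continuity correction).** *Let $\theta>0$, and suppose that $\Delta(w)\ge\theta\sqrt w\log(2/w)$ for $s^2\le w\le1$. There are $s_0>0$ and $n_0$, depending only on $\theta$, $L$ and the detector, such that for all $s\le s_0$ and $n\ge n_0$,*

$$\kappa^\Delta_s\le\kappa_s(M)-\frac{\theta^2}{32}\,s\log^2\frac1s.$$

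*With $\kappa=\kappa^\Delta_s$, every such choice of $s$ and $n$ has $D=\Omega(N^{-1/2}\log N)$.*

The proof is given in Appendix C. The correction (3) satisfies the hypothesis with $\theta=\frac12$ when $|Z|\ge2$. Increasing the cutoff does not remove this loss.

### C. Protocols with unbounded regions

**Proposition 10 (Imposing a finite range).** *Consider a heterodyne protocol with finitely many labels, whose regions may be unbounded, and a tradeoff function $f$. Modify it so that Bob announces only $\top$ and discards the round whenever $|\beta|>R$. Let $p\in(0,\frac12]$ bound the honest probability of this event. Then the modified protocol has a tradeoff function $f'$ whose value (1) is at least that of $f$ in the original protocol, and*

$$\mathbb E_{\rm hon}f'\ge\mathbb E_{\rm hon}f-h(p)-pL.$$

*Proof.* Set $f'(c)=f(c)+\log(1-p)$ and $f'(\top)=\min f-\log|Z|+\log p$. For any input, split the original output as $\tau^{\rm in}+\tau^{\rm out}$ according to whether $|\beta|\le R$. Lemma 11 and (F1) give

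$$Q(\tau^{\rm in}+\tau^{\rm out})\ge(1-p)^sQ(\tau^{\rm in})+2^{sf'(\top)}\operatorname{Tr}\tau^{\rm out}.$$

The right-hand side is the value of $Q$ for the modified protocol with $f'$. This proves the first claim.

If the honest overflow probability is $p_0\le p$, the mean of the tradeoff function falls by at most $-(1-p_0)\log(1-p)-p_0\log p+p_0L$. This is nondecreasing in $p_0$, and hence at most $h(p)+pL$. ∎

Announcing and discarding these rounds increases neither $H(Z|C)$ nor $H(Z|XC)$, which set the usual error-correction cost. For an honest Gaussian channel, one can take $p=e^{-\Theta(R^2)}$. The constant $L_s$ for $f'$ is then $e^{O(R^2)}$.

Choosing $n$ to be a sufficiently large multiple of $R^2$ makes both $h(p)+pL$ and $\omega(\sqrt\delta)$ of order $e^{-\Omega(n)}$. Our method thus attains the exact infinite-dimensional Rényi rate of these protocols too, up to an exponentially small error.

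### D. Quadrature phase-shift keying

The quadrature phase-shift keying protocol of Ref. [3] has eight in-range labels. Its key length has the form (4), with $\kappa$ obtained by dimension reduction. Theorem 3 allows this $\kappa$ to be replaced by $\kappa_s(F^+)$, computed on a block of dimension $8(n+1)$ and nine classical states.

The closed formulas indicate the scale of the effect. In the energy test of Ref. [1], with $k_T$ test rounds and failure probability $\epsilon_{\rm ET}$, the relative entropy in the exponent is at most $-\log(1-w)$. Hence $w\ge1-\epsilon_{\rm ET}^{1/k_T}$. For $k_T=10^9$, $\epsilon_{\rm ET}=10^{-11}$ and $|Z|=4$, this forces $\Delta(w)>2.5\times10^{-3}$ bits per key round at every cutoff.

By comparison, an ideal detector with $R=3$ and $n=40$ has $\delta<2\times10^{-15}$. The gap in (5) is then below $1.2\times10^{-6}+4.5\times10^{-8}L_s$.

## VII. Conclusion

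Finite-range heterodyne and homodyne detectors admit exact finite-dimensional squashing models. For DM CV-QKD, this gives composable security against coherent attacks without the dimension-reduction penalty paid in Refs. [1–3], and without any infinite-dimensional entropy theorem. The heterodyne model is optimal given the data (9), and its distance from the exact infinite-dimensional bound decays at least exponentially in the cutoff.

We have not computed key-rate curves. The programs of Refs. [2, 3] differ in detail from (10), so Proposition 9 quantifies the cost of that form of bound rather than of their implementations. The comparison in Theorem 4 holds for every valid lower bound on $\kappa_s(M)$.

The exact heterodyne model is about $|Y|$ times larger than the plain cutoff. For finely binned data, the smaller program of Section V B may be preferable. It remains open whether an equally accurate exact model exists whose quantum block does not grow with $|Y|$.

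## Appendix A: Proof of the squashing theorem

*Construction.* Define

$$G_-=G\Pi+a\Pi^\perp,\qquad G_+=G\Pi+b\Pi^\perp.$$

Then $0\le G_-\le G\le G_+\le1$. Let $M^\pm$ be the detectors on $\mathcal K\oplus\mathbb C|\top\rangle$ presented by $G_\pm^{1/2}$, with $G_\pm|\top\rangle=0$. Lemma 1 gives $M^-\preceq M\preceq M^+$.

For each $y\in Y$, choose an $r$-dimensional subspace $W_y\subset\mathcal K_y$ that contains $P_y\Pi\mathcal K$, and a unit vector $e_y\in\mathcal K_y$ orthogonal to $W_y$. Put $W=\bigoplus_yW_y$, with projector $P_W$.

The space $W$ is invariant under every $P_y$. It contains $\Pi\mathcal K$, so it is also invariant under $G_\pm$. On $\mathcal K\ominus W$, the operators $G_-$ and $G_+$ equal the scalars $a$ and $b$. Hence $M^\pm_y$ is block-diagonal with respect to $W$, $\mathcal K\ominus W$ and $|\top\rangle$. On the middle block, it equals $aP_y$ or $bP_y$, respectively.

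Let $F^\pm$ be the restriction of $M^\pm$ to the invariant subspace

$$W\oplus\operatorname{span}\{e_y:y\in Y\}\oplus\mathbb C|\top\rangle,$$

which has dimension $|Y|(r+1)+1$. The inclusion map shows that $F^\pm\preceq M^\pm$. The channel

$$\rho\mapsto P_W\rho P_W+\sum_{y\in Y}\operatorname{Tr}[P_y(1-P_W)\rho]\,|e_y\rangle\langle e_y|+\langle\top|\rho|\top\rangle\,|\top\rangle\langle\top|$$

shows that $M^\pm\preceq F^\pm$. Therefore $F^-\preceq M\preceq F^+$.

*Closeness.* On the finite-dimensional space, define the isometries

$$J_\pm\psi=G_\pm^{1/2}\psi\oplus(1-G_\pm)^{1/2}\psi.$$

The detector $F^\pm$ consists of $J_\pm$ followed by the projective measurement with elements $P_y\oplus0$, the remaining projector giving $\top$. This measurement is the same for both signs.

The operator

$$J_-^\dagger J_+=G_-^{1/2}G_+^{1/2}+(1-G_-)^{1/2}(1-G_+)^{1/2}$$

equals $1$ on $\Pi\mathcal K\oplus\mathbb C|\top\rangle$ and $\sqrt{1-\delta}$ on the complement. The images of any purified input under $J_\pm^{\otimes N}$ therefore have overlap at least $(1-\delta)^{N/2}$. Their trace distance is at most $\sqrt{1-(1-\delta)^N}\le\sqrt{N\delta}$. Measuring and discarding systems cannot increase it. ∎

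*Derivation of (7).* Let $\Pi$ project onto $V\mathcal H^n$, with $a=0$ and $b=\delta$. The polar decomposition gives $P_yV|_{\mathcal H^n}=U_yA_y^{1/2}$, where $U_y:\mathcal H^n\to\mathcal K_y$ can be taken to be an isometry. Choose $W_y=U_y\mathcal H^n$ and identify it with $\mathcal H^n$. Then

$$V|_{\mathcal H^n}=\Phi,\qquad G_-=\Phi\Phi^\dagger,\qquad\Pi=\Phi T_n^{-1}\Phi^\dagger.$$

Since $(\Phi\Phi^\dagger)^{1/2}=\Phi T_n^{-1/2}\Phi^\dagger$, the restriction of $G_+^{1/2}$ to $W$ is $S$. This gives (7). The plain cutoff detector is presented by $\Phi$ and has Gram operator $G_-$, so it is equivalent to $F^-$.

## Appendix B: Technical lemmas

**Lemma 11 (Splitting).** *If $\sum_j\tau^j\le\tau$ and $(\lambda_j)$ is a probability vector, then $\sum_j\lambda_j^s\|\tau^j\|\le\|\tau\|$. The same holds with $Q$ in place of $\|\cdot\|$.*

*Proof.* For positive $X_1,X_2$ and $\alpha\ge1$, we have $\operatorname{Tr}(X_1+X_2)^\alpha\ge\operatorname{Tr}X_1^\alpha+\operatorname{Tr}X_2^\alpha$ [24]. Applying this for each $\sigma$ and $z$ gives $\|\tau\|^\alpha\ge\sum_j\|\tau^j\|^\alpha$. Since $s+1/\alpha=1$, Hölder's inequality gives the claim. Summing over $c$ with weights $2^{sf(c)}$ gives it for $Q$. ∎

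The next proof adapts the Alicki–Fannes–Winter argument and its Rényi versions [25] to weighted entropies.

**Lemma 12 (Uniform continuity).** *If two states $\tau,\tau'$, classical on $ZC$, are within trace distance $d$, then $|H^f_s(\tau)-H^f_s(\tau')|\le\omega(d)$.*

*Proof.* Since $\omega$ is increasing, we may assume that the distance equals $d>0$. Write $\tau'+X_-=\tau+X_+$, where $X_\pm\ge0$ are classical on $ZC$ and have trace $d$.

Put $m=2^{s\min f}|Z|^{-s}$. By (F1), every positive $X$ that is classical on $ZC$ satisfies

$$m\operatorname{Tr}X\le Q(X)\le m2^{sL}\operatorname{Tr}X.$$

Let $\lambda=1/(1+d)$. Lemma 11 and subadditivity give

$$\lambda^sQ(\tau')+(1-\lambda)^smd\le Q(\tau+X_+)\le Q(\tau)+2^{sL}md.$$

Using $m\le Q(\tau)$ and $(1-\lambda)^s\ge1-s\ln(1+1/d)$, we obtain

$$\frac{Q(\tau')}{Q(\tau)}\le(1+d)^s\Big[1+d\big(2^{sL}-1+s\ln(1+1/d)\big)\Big].$$

Take logarithms, divide by $s$ and use $\log(1+u)\le u/\ln2$ for the bracket. This gives $H^f_s(\tau)-H^f_s(\tau')\le\omega(d)$. Exchanging the states completes the proof. ∎

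## Appendix C: Cost of a continuity correction

*Proof of Proposition 9.* Put $\varphi(w)=\theta\sqrt w\log(2/w)$.

We first show that projecting changes the entropy by at most $\varphi(w)/2$. Measuring $\bar\rho$ is the same as measuring $\rho$ with the detector presented by $V\Pi_n$. The isometries

$$J\psi=V\psi\oplus(1-T)^{1/2}\psi,\qquad\bar J\psi=V\Pi_n\psi\oplus(1-T\Pi_n)^{1/2}\psi$$

satisfy $J^\dagger\bar J=\Pi_n+(1-T)^{1/2}\Pi_n^\perp\ge1-\delta\Pi_n^\perp$. As in Appendix A, the outputs of $\rho$ and $\bar\rho$ are therefore within trace distance $\sqrt{2\delta w(\rho)}$.

For $d\le1$, we have $\omega(d)\le d\,[\log(1/d)+3+L_{1/2}]$. Hence, for $\delta\le\frac12$ and $0<w\le1$,

$$\omega(\sqrt{2\delta w})\le\sqrt{2\delta}\,\Big[\frac12\log\frac1{2\delta}+3+L_{1/2}\Big]\sqrt w\log\frac2w.$$

Choose $n_0$ so that $\delta\le\frac12$ and the prefactor is at most $\theta/2$ for all $n\ge n_0$. Lemma 12 then gives

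$$H^f_s(\bar\rho)\le H^f_s(\rho)+\tfrac12\varphi(w(\rho)). \tag{11}$$

Next, put $u=\theta s\log(1/s)/8$. Choose $s_0$ so that $s\le u\le\sqrt s$ and $\varphi(u^2)\le\theta$ for all $s\le s_0$. Given any admissible $\rho$, define

$$\rho'=(1-u^2)\rho+u^2\rho_{AE}\otimes|n+1\rangle\langle n+1|.$$

This state is admissible and has weight $w'\ge u^2\ge s^2$. The function $\varphi$ first increases and then decreases to $\varphi(1)=\theta$, so

$$\varphi(w')\ge\varphi(u^2)\ge\theta u\log(1/s).$$

Lemma 11 implies that $Q$ is monotone. Since $u^2\le\frac12$,

$$H^f_s(\rho')\le H^f_s(\rho)-\frac1s\log(1-u^2)\le H^f_s(\rho)+\frac{2u^2}s.$$

Insert $\rho'$ in (10), and use (11) and $\Delta(w')\ge\varphi(w')$. This gives

$$\kappa^\Delta_s\le H^f_s(\rho)+\frac{2u^2}s-\frac{\theta u}2\log\frac1s=H^f_s(\rho)-\frac{\theta^2}{32}\,s\log^2\frac1s.$$

Taking the infimum over $\rho$ proves the first claim.

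Finally, $\kappa_s(M)\le\kappa_0(M)$ by Jensen's inequality and $H^\uparrow_\alpha\le H$. Therefore

$$D\ge\frac{\theta^2}{32}\,s\log^2\frac1s+\frac1{Ns}\log\frac1{\epsilon_{\rm PA}}.$$

If $s\ge N^{-1/4}$, the first term is $\Omega(N^{-1/4})$. Otherwise $\log(1/s)\ge\frac14\log N$, and the arithmetic–geometric mean inequality gives $D=\Omega(N^{-1/2}\log N)$. ∎
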